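\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\CL}{C_{\Lambda}}
\newcommand{\AG}{\mathcal{A}_{\mathrm{Gar}}}

\begin{document}
\title{\textbf{Long internal waves in a continuously stratified fluid and the Gardner equation}}
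\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the Gardner equation describes long internal waves in a continuously stratified fluid. We work with the two-dimensional Euler--Boussinesq equations in a channel, near any smooth stable stratification for which the quadratic Korteweg--de Vries coefficient of the first mode is $\cO(\e)$. We show that localized waves of this mode, with amplitude $\e$ and length $1/\e$, exist up to the time $T/\e^{3}$ for every $T$, and follow the Gardner equation with an error $\cO(\e^{2})$. The standard energy method only reaches the time $1/\e$. The data are well prepared but need not be analytic: they fill a ball in a Sobolev space. The proof rests on a weighted energy, which expresses that the wave overtakes all its perturbations except the long waves of its own mode. As an application, we justify the modified KdV equation for symmetric stratifications, and we obtain solutions which follow a breather during any prescribed number of periods.
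\end{abstract}

\section{Introduction}

\noindent An inviscid, incompressible and stratified fluid fills the channel $\Omega=\R\times(0,1)$, between a flat bottom and a rigid lid. The horizontal variable is $x$ and the vertical one is $z$. Under the Boussinesq approximation, the velocity $\mathbf U=(u,w)$ and the buoyancy $b$ solve
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_t\mathbf U+(\mathbf U\cdot\nabla)\mathbf U+\nabla\mathcal P=b\,\mathbf e_z &&\text{in }\Omega,\\
&\partial_t b+\mathbf U\cdot\nabla b=0,\qquad \operatorname{div}\mathbf U=0&&\text{in }\Omega,\\
&w=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
We consider motions close to a rest state $b=B(z)$ whose squared buoyancy frequency $n=B'$ is positive. We write $b=B(z-\eta)$, so that $\eta$ is the vertical displacement of the fluid. The fastest linear waves are the long waves of the first vertical mode $\varphi(z)$, and we choose the unit of time so that their speed is $1$.

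\medskip

\noindent According to Benney \cite{Benney}, weakly nonlinear long waves of this mode obey a KdV equation whose quadratic coefficient is $\frac32\int_0^1(\varphi')^3$. This coefficient is often small in the ocean, and it vanishes whenever $n$ is symmetric about mid-depth. Dispersion is then balanced by larger waves,
\begin{equation}\label{ansatz0}
\eta\approx\e\,A\big(\e^3t,\e(x-t)\big)\,\varphi(z),\qquad \e\ll1,
\end{equation}
and a formal expansion shows that $A(\tau,X)$ should solve the Gardner equation
\begin{equation}\label{gardner}
\partial_\tau A+\alpha A\,\partial_XA+\gamma A^2\partial_XA+\beta\,\partial_X^3A=0 .
\end{equation}
This equation, also called the extended KdV equation, is a basic model of oceanic internal solitary waves (see \cite{LeeBeardsley}, \cite{LambYan}, \cite{GPP} and the survey \cite{HM}). It predicts flat-topped solitons when $\gamma<0$ and breathers when $\gamma>0$. Such breathers were observed in simulations of \eqref{euler} in \cite{Lamb}.

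\medskip

\noindent Steady internal waves have a well developed mathematical theory (see for instance \cite{Turner}). For two homogeneous layers, Bona, Lannes and Saut \cite{BLS} derived many evolution models in the sense of consistency, and Duch\^ene \cite{Duchene} studied scalar models near the critical depth ratio, where the cubic term matters. For a continuous stratification, Desjardins, Lannes and Saut \cite{DLS} pointed out that rigorous derivations of the classical long wave equations were missing. They obtained an existence theorem adapted to shallow water, and Fradin \cite{Fradin} obtained another one in isopycnal coordinates. For waves of the form \eqref{ansatz0}, these theorems reach times of order $1/\e$, during which $A$ does not evolve. In the whole plane and for constant $n$, dispersion extends the lifespan of small localized solutions of size $\e$ to $\e^{-4/3}$ \cite{EW} and to $\e^{-2}$ \cite{JW}, but these results do not apply to a channel. To our knowledge, neither the validity of \eqref{ansatz0}--\eqref{gardner} nor the existence of the corresponding unsteady flows up to the time $\e^{-3}$ was known. We prove both (Theorem \ref{main}).

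\medskip

\noindent The main obstacle is stability. The wave \eqref{ansatz0} has a vertical shear of size $\e$, so the energy of a perturbation could grow like $e^{C\e t}$. We must gain two powers of $\e$ in this rate, although periodic internal waves are known to be unstable (see \cite{BFM}). We use the fact that the wave is localized. Most perturbations cross it in a time $1/\e$, and are only amplified by a bounded factor. The long waves of the first mode stay with it, but their leading interaction with the wave is proportional to the small quadratic coefficient. We capture both effects with an increasing, bounded weight that travels with the wave. Weights of this kind go back to Kato's smoothing estimate \cite{Kato} and to Alinhac's ghost weight \cite{Alinhac}. The slowness of linear waves is also the basis of the stability theory of solitary waves in \cite{PW} and \cite{PS}. Here it is combined with an energy at the level of the vorticity, whose flux is local, and with an elliptic operator that commutes exactly with the linearized equations for every $n$.

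\medskip

\noindent The paper is arranged as follows. Subsections \ref{formulation} and \ref{useful} contain the formulation of the problem, the asymptotic regime and some classical facts. In Section \ref{derivation} we derive \eqref{gardner} and build an approximate solution. In Section \ref{stability} we prove the weighted energy estimate. In Section \ref{justification} we combine them, following the usual scheme of consistency and stability (see \cite{Lannes}), and we give the application to breathers.

\subsection{Notations}

\noindent - We set $\{f,h\}=f_zh_x-f_xh_z$. For functions of $(X,z)$, the bracket is taken with $X$ in place of $x$.

\medskip

\noindent - If $h$ depends on $z$, then $\langle h\rangle=\int_0^1h\varphi\,dz$. Integrals with no specified domain are over $\Omega$, and $\|\cdot\|_{L^2}$ is the norm of $L^2(\Omega)$.

\medskip

\noindent - For a pair $V=(p,q)$, we set $\|V\|_k=\|p\|_{H^{k+1}(\Omega)}+\|q\|_{H^k(\Omega)}$.

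\medskip

\noindent - We fix once and for all a time $T>0$, a profile $A^0$ in the Schwartz space $\mathcal S(\R)$, and the constants $n_*$, $M$, $M_k$ of Subsection \ref{formulation}. The letter $C$ denotes constants that depend on these data only.

\medskip

\noindent - A function $h(\tau,X,z)$ is $\cO(\e^k)$ if $\e^{-k}h$ is bounded in $\mathcal C([0,T];\mathcal S(\R\times[0,1]))$, in terms of the same data.

\subsection{The stream function formulation and the Gardner regime}\label{formulation}

\noindent We extend $n$ to the real line and we assume that
\begin{equation}\label{hyp_n}
n\geq n_*>0,\qquad |n^{(k)}|\leq M_k\quad\text{for all }k\geq0 .
\end{equation}
Our choice of the unit of time means that the first Dirichlet eigenvalue of $-h''=\lambda nh$ on $(0,1)$ is $1$. With $L=\partial_z^2+n$, the first mode is defined by
\begin{equation}\label{mode}
L\varphi=0,\qquad\varphi(0)=\varphi(1)=0,\qquad\varphi>0\text{ in }(0,1),\qquad\langle n\varphi\rangle=1 .
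\end{equation}
Two integrations by parts give $\frac32\int_0^1(\varphi')^3=-\int_0^1n'\varphi^3$. The asymptotic regime is
\begin{equation}\label{regime}
\AG=\Big\{(n,\e):\ n\text{ satisfies \eqref{hyp_n} and \eqref{mode}},\ \ 0<\e\leq1,\ \ \Big|\int_0^1n'\varphi^3\Big|\leq M\e\Big\}.
\end{equation}
For $(n,\e)\in\AG$, the coefficients of \eqref{gardner} are
\begin{equation}\label{coef}
\alpha=-\frac1\e\int_0^1n'\varphi^3,\qquad\beta=\frac12\int_0^1\varphi^2,\qquad\gamma=\int_0^1\Big(\frac34n''\varphi^4-3n'\varphi^2\varphi_1\Big),
\end{equation}
where $\varphi_1$ is the solution of
\begin{equation}\label{phi1}
L\varphi_1=n'\varphi^2+\e\alpha\,n\varphi,\qquad\varphi_1(0)=\varphi_1(1)=0,\qquad\langle n\varphi_1\rangle=0 .
\end{equation}
This problem is solvable because its right-hand side is orthogonal to $\varphi$.

\medskip

\noindent A velocity of finite energy can be written $\mathbf U=(\psi_z,-\psi_x)$ with $\psi=0$ on $\partial\Omega$. We put $\omega=\Delta\psi$. From now on we use the frame moving at speed $1$, and we still write $x$ for $x-t$. System \eqref{euler} becomes
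\begin{equation}\label{system}
\left\{
\begin{aligned}
&\cR_1(\psi,\eta):=\omega_t-\omega_x+\{\psi,\omega\}-n(z-\eta)\,\eta_x=0,\\
&\cR_2(\psi,\eta):=\eta_t-\eta_x+\psi_x+\{\psi,\eta\}=0 .
\end{aligned}
\right.
\end{equation}
When $n$ is written without an argument, it is evaluated at $z$. We solve \eqref{system} in the space
\begin{equation*}
\cX=\big\{(\psi,\eta)\in H^4(\Omega)\times H^3(\Omega):\ \psi=\eta=\Delta\psi=\Delta\eta=0\text{ on }\partial\Omega\big\},
\end{equation*}
with the norm $\|\cdot\|_3$. Compatibility conditions of this type are also used in \cite{CCL} and \cite{DLS}.

\subsection{Useful results}\label{useful}

\noindent The Dirichlet eigenvalues of $-h''=\lambda nh$ are simple and continuous in $n$, and the functions \eqref{hyp_n} form a compact subset of $\mathcal C([0,1])$. The second eigenvalue therefore stays away from $1$, and
\begin{equation}\label{gap}
\int_0^1\big|\big(h-\langle nh\rangle\varphi\big)'\big|^2\leq C\int_0^1\big((h')^2-nh^2\big)\qquad\text{for all }h\in H^1_0(0,1).
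\end{equation}
For the same reason, if $\langle r\rangle=0$, the Dirichlet problem $Lh=r$, $\langle nh\rangle=0$ has a unique solution, with bounds that are uniform in $n$. In particular $\alpha,\beta,\beta^{-1},\gamma$ are bounded on $\AG$. We also use the elliptic estimate in the strip,
\begin{equation}\label{elliptic}
\|h\|_{H^{k+2}}\leq C\|\Delta h\|_{H^k},\qquad h\in H^{k+2}\cap H^1_0(\Omega),\quad k=0,1,2 .
\end{equation}

\begin{prop}\label{local}
For any initial datum in $\cX$, System \eqref{system} has a unique maximal solution in $\mathcal C([0,T^*);\cX)$. If $T^*<\infty$, its norm is unbounded on $[0,T^*)$.
\end{prop}

\begin{proof}
System \eqref{system} consists of two transport equations for $(\omega,\eta)\in H^2\times H^3$. By \eqref{elliptic}, the velocity is in $H^3$ and the source terms lose no derivative. Existence, uniqueness and continuation in $(H^4\cap H^1_0)\times H^3$ are thus classical, as for the Euler equations \cite{Temam}. We check the three other boundary conditions.

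On the walls, $w=-\psi_x=0$. Hence $\eta_t+(u-1)\eta_x=0$ there, and $\eta$ remains zero. Then $\omega_t+(u-1)\omega_x=0$ on the walls, and $\omega$ remains zero. Finally $h=\Delta\eta$ satisfies
\begin{equation*}
h_t-h_x+\mathbf U\cdot\nabla h+2w_zh=-\omega_x-\{\omega,\eta\}-4u_x\eta_{xx}-2(\omega+2w_x)\eta_{xz}.
\end{equation*}
We have $\omega_x\in H^1_0$. Each other term on the right is the product of an $H^2$ function and an $H^1$ function, one of which has zero trace. The right-hand side is therefore in $H^1_0$. This space is preserved by multiplication by $w_z\in H^2$ and by the flow of $\mathbf U-\mathbf e_x$, so $h$ stays in $H^1_0$.
\end{proof}

\begin{prop}\label{gardner_wp}
Equation \eqref{gardner} has a unique solution $A\in\mathcal C([0,T];\mathcal S(\R))$ with $A(0)=A^0$. For any $r\in\mathcal C([0,T];\mathcal S(\R))$, the problem
\begin{equation*}
\mathcal Lh:=h_\tau+\partial_X\big((\alpha A+\gamma A^2)h\big)+\beta h_{XXX}=r,\qquad h(0)=0,
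\end{equation*}
has a unique solution in the same space. All the bounds are uniform on $\AG$.
\end{prop}

\noindent The first statement follows from Kato's theory in weighted Sobolev spaces \cite{Kato}; the solution is global because the nonlinearity is at most cubic. The second follows from the $H^s$ energy estimates for $X^jh$, by induction on $j$.

\section{Derivation of the Gardner equation}\label{derivation}

\noindent In this section $X=\e x$ and $\tau=\e^3t$. We build an approximate solution of \eqref{system} whose residual is $\cO(\e^6)$, and whose residual along the first mode is $\cO(\e^7)$. The point is that this accuracy can be reached with correctors that are localized in $X$.

\subsection{Asymptotic expansion}

\noindent We introduce
\begin{equation*}
\theta=\eta-\psi,\qquad Q=\omega+n(z-\psi)\psi .
\end{equation*}
Both vanish for a solitary wave of speed $1$, by the Dubreil-Jacotin--Long equation \cite{Long}. Since $-\partial_x\big(n(z-\psi)\psi\big)+\{\psi,n(z-\psi)\psi\}=-n(z-\psi)\psi_x$, we have the exact identities
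\begin{equation*}
\begin{aligned}
\cR_1&=\omega_t-Q_x+\{\psi,Q\}-\partial_x\big[B(z-\psi)-B(z-\psi-\theta)\big],\\
\cR_2&=\psi_t+\theta_t-\theta_x+\{\psi,\theta\}.
\end{aligned}
\end{equation*}
We set $\psi=\e\Psi$, $\theta=\e^3\Theta$ and $Q=\e^3\Pi$, so that
\begin{equation}\label{Pi}
\e^2\Pi=\Psi_{zz}+\e^2\Psi_{XX}+n(z-\e\Psi)\Psi .
\end{equation}
If $\Psi$ and $\Theta$ are $\cO(1)$, we obtain
\begin{equation}\label{scaled}
\begin{aligned}
\e^{-4}\cR_1&=\Psi_{zz\tau}+\e^2\Psi_{XX\tau}-\Pi_X+\e\{\Psi,\Pi\}-\partial_X\big(n(z-\e\Psi)\Theta\big)+\cO(\e^3),\\
\e^{-4}\cR_2&=\Psi_\tau+\e^2\Theta_\tau-\Theta_X+\e\{\Psi,\Theta\}.
\end{aligned}
\end{equation}

\begin{definition}
A differential polynomial is a polynomial without constant term in a function $a(\tau,X)$ and its $X$-derivatives. Its coefficients are smooth functions of $z$, bounded with all their derivatives uniformly on $\AG$. It is scalar if the coefficients do not depend on $z$. It is admissible if the coefficients and their second derivatives vanish at $z=0$ and $z=1$.
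\end{definition}

\noindent We will use the scalar differential polynomials
\begin{equation*}
F_0=-\beta a_{XX}-\frac\alpha2a^2-\frac\gamma3a^3,\qquad
G=-\beta\big(2aa_{XX}-a_X^2\big)-\frac{2\alpha}3a^3-\frac\gamma2a^4 .
\end{equation*}
The Gardner equation is $a_\tau=\partial_XF_0$. The identity $\partial_XG=2a\,\partial_XF_0$ is the local form of the conservation of its $L^2$ norm. It implies, for functions $h_1,h_2$ of $z$,
\begin{equation}\label{bracket}
\{ah_1,F_0h_2\}=\partial_X\Big(\tfrac12(h_1h_2)'G-h_1h_2'\,aF_0\Big).
\end{equation}

\begin{prop}\label{expansion}
There are admissible differential polynomials $\Psi_2,\Psi_3,\Theta_1$ and scalar differential polynomials $F_1,K$ with the following property. Assume that $a=\cO(1)$ and
\begin{equation}\label{amplitude}
a_\tau=\partial_X(F_0+\e F_1)+\e^2K+\cO(\e^3),
\end{equation}
and define
\begin{equation}\label{ansatz}
\Psi=a\varphi+\e a^2\varphi_1+\e^2\Psi_2+\e^3\Psi_3,\qquad\Theta=F_0\varphi+\e\Theta_1 .
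\end{equation}
Then the residuals of $(\psi,\eta)=(\e\Psi,\e\Psi+\e^3\Theta)$ satisfy
\begin{equation*}
\cR_1=\cO(\e^6),\qquad\cR_2=\cO(\e^6),\qquad\langle n\cR_2-\cR_1\rangle=\cO(\e^7).
\end{equation*}
\end{prop}

\begin{proof}
The functions $\varphi$, $\varphi_1$ and $\varphi\varphi'$ vanish on the walls together with their second derivatives. We insert \eqref{ansatz} in \eqref{Pi} and use Taylor's formula, \eqref{mode} and \eqref{phi1}. This gives $\Pi=\Pi_0+\e\Pi_1+\e^2\Pi_2+\cO(\e^3)$, where the $\Pi_j$ are differential polynomials and
\begin{equation}\label{Pi01}
\begin{aligned}
\Pi_0&=L\Psi_2+a_{XX}\varphi+\alpha a^2n\varphi+a^3\big(\tfrac12n''\varphi^3-2n'\varphi\varphi_1\big),\\
\Pi_1&=L\Psi_3+P_1,\\
P_1&=(a^2)_{XX}\varphi_1-n'\big(a^4\varphi_1^2+2a\varphi\Psi_2\big)+\tfrac32n''a^4\varphi^2\varphi_1-\tfrac16n'''a^4\varphi^4 .
\end{aligned}
\end{equation}
We now expand \eqref{scaled}, replacing each $\tau$-derivative by means of \eqref{amplitude}.

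\medskip

\noindent\emph{Order $0$.} The second line of \eqref{scaled} vanishes at this order. The first one vanishes if $\Pi_0=-2n\varphi F_0$. By \eqref{Pi01}, this is a Dirichlet problem for $L\Psi_2$. Its solvability condition is
\begin{equation*}
-2F_0=2\beta a_{XX}+\alpha a^2+\tfrac23\gamma a^3,
\end{equation*}
which is the definition of $F_0$. We solve it coefficient by coefficient, with $\langle n\Psi_2\rangle=0$. The right-hand side vanishes on the walls, so $\Psi_2$ is admissible.

\medskip

\noindent\emph{Order $1$.} The term of order $\e$ in $\Psi_\tau$ is $\partial_X(F_1\varphi+G\varphi_1)$. By \eqref{bracket}, the second line of \eqref{scaled} vanishes at this order if we take
\begin{equation*}
\Theta_1=F_1\varphi+G\varphi_1+\varphi\varphi'(G-aF_0),
\end{equation*}
which is admissible. Using \eqref{bracket} with $h_2=-2n\varphi$, we see that the first line vanishes if
\begin{equation*}
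\Pi_1=-n\varphi F_1+G\varphi_1''-(n\varphi^2)'G+2\varphi(n\varphi)'aF_0-n\Theta_1+n'\varphi^2aF_0 .
\end{equation*}
The right-hand side has the form $-2n\varphi F_1+P_2$, where $P_2$ does not involve $F_1$. We choose $F_1=\frac12\langle P_2-P_1\rangle$. We can then solve
\begin{equation*}
L\Psi_3=-2n\varphi F_1+P_2-P_1,\qquad\langle n\Psi_3\rangle=0 .
\end{equation*}
Since $P_1$ and $P_2$ vanish on the walls, $\Psi_3$ is admissible.

\medskip

\noindent\emph{Order $2$.} The polynomial $K$ first appears at this order, and only through $a_\tau\varphi''$ and $a_\tau\varphi$. Hence
\begin{equation*}
\cR_1=\e^6(-n\varphi K+P_3)+\cO(\e^7),\qquad\cR_2=\e^6(\varphi K+P_4)+\cO(\e^7),
\end{equation*}
where the differential polynomials $P_3,P_4$ are already determined. We conclude by taking $K=\frac12\langle P_3-nP_4\rangle$.
\end{proof}

\subsection{The approximate solution}

\noindent Let $A$ be given by Proposition \ref{gardner_wp}. We define $A_1$ and $A_2$, with zero initial data, by
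\begin{equation*}
\mathcal LA_1=\partial_XF_1[A],\qquad
\mathcal LA_2=\partial_X\Big(dF_1[A]A_1-\big(\tfrac\alpha2+\gamma A\big)A_1^2\Big)+K[A],
\end{equation*}
where $dF_1[A]$ is the linearization of $F_1$ at $A$. Then $a=A+\e A_1+\e^2A_2$ is $\cO(1)$, solves \eqref{amplitude}, and equals $A^0$ at $\tau=0$. With this choice in \eqref{ansatz}, we set, for $0\leq t\leq T/\e^3$,
\begin{equation}\label{app}
\psi_\app(t,x,z)=\e\Psi(\e^3t,\e x,z),\qquad\eta_\app(t,x,z)=(\e\Psi+\e^3\Theta)(\e^3t,\e x,z).
\end{equation}
By admissibility, $(\psi_\app,\eta_\app)$ takes its values in $\cX$. From now on, $\cR_1$ and $\cR_2$ denote its residuals. Let
\begin{equation*}
g(x)=\frac1{1+\e^2x^2}.
\end{equation*}
The change of variable $X=\e x$ costs a factor $\e^{-1/2}$ in $L^2$, so Proposition \ref{expansion} has the following consequence.

\begin{cor}\label{residual}
For $0\leq t\leq T/\e^3$, $i=1,2$ and $|\ell|\leq3$,
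\begin{equation*}
\big\|g^{-1/2}\partial^\ell\cR_i\big\|_{L^2}\leq C\e^{11/2},\qquad\big\|\langle n\cR_2-\cR_1\rangle\big\|_{L^2(\R)}\leq C\e^{13/2}.
\end{equation*}
\end{cor}

\noindent We say that a function $c(t,x,z)$ has \emph{size $\e^k$} if $|\partial_x^j\partial_z^lc|\leq C_{j,l}\,\e^{k+j}g$ for all $j,l$. Let $\nu=n(z-\eta_\app)-n$. Then $\psi_\app$, $\eta_\app$, $\nu$ and $\e a$ have size $\e$, and
\begin{equation}\label{leading}
\psi_\app-\e a\varphi,\quad\eta_\app-\e a\varphi,\quad\Delta\psi_\app+\e na\varphi,\quad\nu+\e n'a\varphi\qquad\text{have size }\e^2 .
\end{equation}

\section{Stability of the approximate solution}\label{stability}

\noindent Let $\Lambda\geq1$ be a constant, to be chosen at the end of the section. We define the weights
\begin{equation*}
m(x)=\exp\big(\Lambda\arctan(\e x)\big),\qquad\rho=\sqrt{mg},\qquad\text{so that}\quad m'=\Lambda\e\rho^2 .
\end{equation*}
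It is important that the constants $C$ do not depend on $\Lambda$. Those that do are written $\CL$. We have $\CL^{-1}\leq m\leq\CL$ and $|\rho^{(j)}|\leq\CL\e^j\rho$ for $j\leq4$. Throughout the section, $\e$ is small enough in terms of $\Lambda$; in particular $\Lambda\e\leq1$.

\subsection{The weighted energy and its flux}

\noindent For $V=(p,q)\in(H^2\cap H^1_0)\times H^1_0$, we define
\begin{equation*}
E(V)=\frac12\int m\Big(\frac{(\Delta p)^2}n+|\nabla q|^2\Big),\qquad
\cD(V)=\int\rho^2\Big(\frac{(\Delta p)^2}{2n}+\frac{|\nabla q|^2}2-p_zq_z\Big).
\end{equation*}
If $q$ is smooth and compactly supported in $\Omega$, then $\int mq_x\Delta p=-\int m\nabla q_x\cdot\nabla p-\int m'q_xp_x$. One more integration by parts and a density argument give
\begin{equation}\label{flux}
\int m\big(q_x\Delta p-\nabla q\cdot\nabla p_x\big)=\int m'p_zq_z .
\end{equation}
Thus $\frac d{dt}E(V)=-\Lambda\e\cD(V)$ for the equations linearized at rest,
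\begin{equation}\label{linear}
\Delta p_t-\Delta p_x-nq_x=0,\qquad q_t-q_x+p_x=0 .
\end{equation}
Vertical derivatives do not commute with \eqref{linear}, and the commutators would be of size $1$. We use instead the operator
\begin{equation*}
\cT=\frac1n\Delta+1,
\end{equation*}
which maps solutions of \eqref{linear} to solutions. If $V\in\cX$, both components of $\cT V$ vanish on the walls. Our energy is
\begin{equation*}
\cE(V)=E(V)+E(\cT V).
\end{equation*}
By \eqref{elliptic} and Poincar\'e's inequality,
\begin{equation}\label{equiv}
\CL^{-1}\|V\|_3^2\leq\cE(V)\leq\CL\|V\|_3^2\qquad\text{for }V\in\cX .
\end{equation}

\noindent We next identify what $\cD$ controls. We split off the first mode by writing
\begin{equation*}
f=\langle np\rangle,\qquad V^\flat=(p^\flat,q^\flat)=(p-f\varphi,\,q-f\varphi).
\end{equation*}
Let $|h|_{k,\rho}=\sum_{|\ell|\leq k}\|\rho\,\partial^\ell h\|_{L^2}$ and $\|V\|_{k,\rho}=|p|_{k+1,\rho}+|q|_{k,\rho}$, and set
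\begin{equation*}
\cG_k(V)=\|V^\flat\|_{k,\rho}+\|\partial_xV\|_{k-1,\rho}.
\end{equation*}
This quantity bounds the weighted norms of $\partial_x^jf$ for $1\leq j\leq k+1$. The only part of $V$ that it misses is $f$ itself.

\begin{lemma}\label{coercive}
For all $V\in\cX$,
\begin{align}
\cG_3(V)^2&\leq C\big(\cD(V)+\cD(\cT V)\big)+\CL\e^2\|V\|_3^2,\label{coer3}\\
\|\cT V\|_{1,\rho}&\leq C\,\cG_3(V).\label{TV}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1.} We first show that, for $V\in(H^2\cap H^1_0)\times H^1_0$ and $\sigma=\Delta p+np$,
\begin{equation}\label{coer1}
\cG_1(V)^2+\|\rho\sigma\|_{L^2}^2\leq C\cD(V)+\CL\e^2\|V\|_1^2 .
\end{equation}
We have $(\Delta p)^2/n=\sigma^2/n-2p\Delta p-np^2$. Integrating by parts,
\begin{equation*}
2\cD(V)=\int\rho^2\Big(q_x^2+(q_z-p_z)^2+\frac{\sigma^2}n+2p_x^2+\big(p_z^2-np^2\big)\Big)-\int(\rho^2)''p^2 .
\end{equation*}
We use \eqref{gap} for each $x$, and Poincar\'e's inequality in $z$. The right-hand side of \eqref{coer1} then controls, in $L^2(\rho^2dx\,dz)$, the functions $\sigma$, $p_x$, $q_x$, $p^\flat$, $p^\flat_z$, and also $q^\flat=(q-p)+p^\flat$ and $q^\flat_z$. The identity
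\begin{equation*}
\int\rho^2\sigma p_{xx}=\int\rho^2\big(|\nabla p_x|^2-np_x^2\big)+\frac12\int(\rho^2)''\big(np^2-p_z^2\big)
\end{equation*}
and Young's inequality give the control of $\nabla p_x$. That of $f_x$, $f_{xx}$ and of the $x$-derivatives of $V^\flat$ follows. Finally $p^\flat_{zz}=\sigma-np^\flat-p_{xx}$, which proves \eqref{coer1}.

\medskip

\noindent\emph{Step 2.} Let $V\in\cX$ and $Y=(Y_1,Y_2)=\cT V$. Since $Y_1=\sigma/n$, we have
\begin{equation*}
\|Y\|_{1,\rho}\leq C\cG_1(Y)+C\|\rho\sigma\|_{L^2}.
\end{equation*}
Applying \eqref{coer1} to $V$ and to $Y$, we find that the right-hand side of \eqref{coer3} controls $\cG_1(V)^2+\|Y\|_{1,\rho}^2$. We now apply \eqref{elliptic} to $\rho h$. The commutators with $\rho$ carry a factor $\CL\e$ and can be absorbed, so $|h|_{k+2,\rho}\leq C|\Delta h|_{k,\rho}$. We use this successively for
\begin{equation*}
\Delta p_x=n\,\partial_xY_1-np_x,\qquad\Delta p^\flat=nY_1-np^\flat-f_{xx}\varphi,\qquad\Delta q^\flat=nY_2-nq^\flat-f_{xx}\varphi .
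\end{equation*}
The first equation controls $|p_x|_{3,\rho}$, hence $\partial_x^jf$ for $1\leq j\leq4$. The other two then control $|p^\flat|_{4,\rho}$ and $|q^\flat|_{3,\rho}$. Since $q_x=q^\flat_x+f_x\varphi$, we obtain \eqref{coer3}.

Estimate \eqref{TV} follows from $\cT V=\cT V^\flat+f_{xx}\,(\varphi/n,\varphi/n)$.
\end{proof}

\subsection{Equations for the perturbation}

\noindent Let $(\psi,\eta)=(\psi_\app+p,\eta_\app+q)$ be a solution of \eqref{system} with values in $\cX$, on a subinterval of $[0,T/\e^3]$. We assume that $V=(p,q)$ satisfies
\begin{equation}\label{bootstrap}
\|V\|_3\leq\e^3 ,
\end{equation}
and we write $\cG=\cG_3(V)$ and $Y=\cT V$. Subtracting the equations, we get
\begin{equation}\label{pert}
\Delta p_t-\Delta p_x-nq_x=S_1,\qquad q_t-q_x+p_x=S_2 .
\end{equation}
Here $S=S^\lin[V]+S^{\mathrm{nl}}-(\cR_1,\cR_2)$, with
\begin{equation*}
\begin{aligned}
S_1^\lin[V]&=-\{\psi_\app,\Delta p\}-\{p,\Delta\psi_\app\}+\partial_x(\nu q),&\qquad S_1^{\mathrm{nl}}&=-\{p,\Delta p\}+\partial_xW,\\
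S_2^\lin[V]&=-\{\psi_\app,q\}-\{p,\eta_\app\},&S_2^{\mathrm{nl}}&=-\{p,q\},
\end{aligned}
\end{equation*}
and
\begin{equation*}
W=-q^2\int_0^1(1-s)\,n'(z-\eta_\app-sq)\,ds,\qquad\|W\|_{H^3}\leq C\|q\|_{H^3}^2 .
\end{equation*}
Every linear term contains a horizontal derivative, which falls either on $V$ or on the approximate solution. This motivates the following definition.

\begin{definition}
An expression is of horizontal type if it is a finite sum of terms
\begin{equation*}
c_1\partial^\ell p_x\ \ (|\ell|\leq3),\qquad c_1\partial^\ell q_x\ \ (|\ell|\leq2),\qquad c_2\partial^\ell p\ \ (|\ell|\leq4),\qquad c_2\partial^\ell q\ \ (|\ell|\leq3),
\end{equation*}
where the coefficients $c_1$ have size $\e$ and the coefficients $c_2$ have size $\e^2$.
\end{definition}

\noindent Since $g\sqrt{m/g}=\rho$, any expression $H$ of horizontal type satisfies
\begin{equation}\label{type}
\big\|\sqrt{m/g}\,H\big\|_{L^2}\leq C\e\cG+\CL\e^2\|V\|_3 .
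\end{equation}
We shall show that all the error terms are bounded by a quantity of the form
\begin{equation}\label{J}
\mathcal J=C\e\cG^2+\CL\Big(\e^2\cG\|V\|_3+\e^3\|V\|_3^2+\|V\|_3^3+\e^{11/2}\cG+\e^{13/2}\|V\|_3\Big),
\end{equation}
where the constants may change from line to line. We begin with the lower order energy. This is where the smallness of the quadratic coefficient is used.

\begin{prop}\label{low}
Under the assumption \eqref{bootstrap}, we have $\frac d{dt}E(V)+\Lambda\e\cD(V)\leq\mathcal J$.
\end{prop}

\begin{proof}
By \eqref{pert} and \eqref{flux},
\begin{equation*}
\frac d{dt}E(V)+\Lambda\e\cD(V)=\int m\Big(\frac{\Delta p}nS_1+\nabla q\cdot\nabla S_2\Big).
\end{equation*}
The function $S_2$ vanishes on the walls, so we can integrate the last term by parts. We then insert $\Delta p/n=Y_1-p^\flat-f\varphi$ and $\Delta q/n=Y_2-q^\flat-f\varphi$. The right-hand side becomes $I(S)+I^\flat(S)$, with
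\begin{equation*}
\begin{aligned}
I(S)&=\int_\R mf\,\langle nS_2-S_1\rangle\,dx,\\
I^\flat(S)&=\int m\big((Y_1-p^\flat)S_1-n(Y_2-q^\flat)S_2\big)-\int m'q_xS_2 .
\end{aligned}
\end{equation*}
By \eqref{TV} and $m'\leq m$, we have $|I^\flat(S)|\leq C\cG\|\sqrt{m/g}\,S\|_{L^2}$. We also have the crude bound $|I(S)|+|I^\flat(S)|\leq\CL\|V\|_3\|S\|_{L^2}$.

We use the crude bound for $S^{\mathrm{nl}}$, whose $L^2$ norm is at most $C\|V\|_3^2$. By Corollary \ref{residual}, the residuals contribute at most $\CL\e^{13/2}\|V\|_3$ to $I$, and at most $\CL\e^{11/2}\cG$ to $I^\flat$. Since $S^\lin[V]$ is of horizontal type, \eqref{type} gives $|I^\flat(S^\lin[V])|\leq\mathcal J$. It remains to estimate
\begin{equation*}
I(S^\lin[V])=I(S^\lin[V^\flat])+I(S^\lin[f\varphi,f\varphi]).
\end{equation*}

\noindent\emph{Interaction with $V^\flat$.} The first term is a sum of integrals $\int mf\,(c_1h_x+c_2h)$, where $c_j$ has size $\e^j$ and $\|\rho h\|_{L^2}\leq C\cG$. After an integration by parts,
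\begin{equation}\label{ipp}
\begin{aligned}
\Big|\int mf(c_1h_x+c_2h)\Big|&\leq\int m|c_1f_xh|+\int\big|mc_2-(mc_1)_x\big|\,|fh|\\
&\leq C\e\cG^2+\CL\e^2\cG\|V\|_3 .
\end{aligned}
\end{equation}

\noindent\emph{Self-interaction of the first mode.} We have $\Delta(f\varphi)=-nf\varphi+f_{xx}\varphi$, and
\begin{equation*}
\{a\varphi,f\varphi\}+\{f\varphi,a\varphi\}=0,\qquad\{a\varphi,nf\varphi\}+\{f\varphi,na\varphi\}=-n'\varphi^2\partial_x(af).
\end{equation*}
Together with \eqref{leading}, this gives
\begin{equation*}
S^\lin[f\varphi,f\varphi]=\Big(-2\e n'\varphi^2\partial_x(af)-\{\psi_\app,f_{xx}\varphi\},\ 0\Big)+c_2f_x+c_3f,
\end{equation*}
where $c_2$ and $c_3$ are vectors of size $\e^2$ and $\e^3$. The bracket is covered by \eqref{ipp} with $h=f_{xx}$. The last two terms contribute at most $\CL(\e^2\cG\|V\|_3+\e^3\|V\|_3^2)$. By \eqref{coef}, the remaining term contributes
\begin{equation*}
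2\e\Big(\int_0^1n'\varphi^3\Big)\int_\R mf\,\partial_x(af)\,dx=-2\alpha\e^2\int_\R m\big(aff_x+a_xf^2\big)\,dx .
\end{equation*}
It obeys the same bound, because $|\alpha|\leq M$, $|a|\leq Cg$ and $|a_x|\leq C\e g$.
\end{proof}

\noindent No such cancellation is needed at the top order, because $\cG$ controls the whole of $\cT V$.

\begin{prop}\label{high}
Under the assumption \eqref{bootstrap}, we have $\frac d{dt}E(Y)+\Lambda\e\cD(Y)\leq\mathcal J$.
\end{prop}

\begin{proof}
Define the differential operators $D_1h=\sqrt n\,\cT(h/n)$ and $D_2h=\nabla\cT h$. They are of order $2$ and $3$, and they commute with $\partial_x$. We set
\begin{equation*}
Z_1=D_1\Delta p=\frac{\Delta Y_1}{\sqrt n},\qquad Z_2=D_2q=\nabla Y_2 .
\end{equation*}
Then $E(Y)=\frac12\int m|Z|^2$, and $\|\rho Z\|_{L^2}\leq C\cG$ by \eqref{TV}. Applying $D_1$ and $D_2$ to \eqref{pert}, and keeping the full transport term on the left, we get
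\begin{equation*}
\left\{
\begin{aligned}
&\partial_tZ_1-\partial_xZ_1+\{\psi,Z_1\}=\sqrt n\,\partial_xY_2+H_1,\\
&\partial_tZ_2-\partial_xZ_2+\{\psi,Z_2\}=-\nabla\partial_xY_1+H_2,
\end{aligned}
\right.
\end{equation*}
where
\begin{equation*}
\begin{aligned}
H_1&=-\big[D_1,\{\psi,\cdot\}\big]\Delta p+D_1\big(-\{p,\Delta\psi_\app\}+\partial_x(\nu q)+\partial_xW-\cR_1\big),\\
H_2&=-\big[D_2,\{\psi,\cdot\}\big]q-D_2\big(\{p,\eta_\app\}+\cR_2\big).
\end{aligned}
\end{equation*}

The part of $H$ that is linear in $V$ is of horizontal type. Indeed,
\begin{equation*}
\big[D_i,\{\psi_\app,\cdot\}\big]=\big[D_i,\partial_z\psi_\app\big]\partial_x-\big[D_i,(\partial_x\psi_\app)\partial_z\big].
\end{equation*}
The first commutator on the right has order $i$ and coefficients of size $\e$. The second has order $i+1$ and coefficients of size $\e^2$. For the other linear terms, the claim follows from Leibniz's rule.

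The nonlinear part of $H$ consists of $D_1\partial_xW$ and of the commutators with $\{p,\cdot\}$. The latter are sums of products of type $H^2\times L^2$ or $H^1\times H^1$, whose factors are controlled by $\|V\|_3$. Since $H^2\subset L^\infty$ and $H^1\subset L^4$, the nonlinear part is bounded in $L^2$ by $C\|V\|_3^2$. With \eqref{type} and Corollary \ref{residual}, we obtain $|\int mZ\cdot H|\leq\mathcal J$.

Thus $Z$ solves a transport equation with a source in $L^2$, along a Lipschitz, divergence free field that is tangent to the walls. The energy identity therefore holds without further regularity, as one sees by integrating along the flow. Using \eqref{flux} for $Y$, it reads
\begin{equation*}
\frac d{dt}E(Y)+\Lambda\e\cD(Y)=\frac12\int m'\psi_z|Z|^2+\int mZ\cdot H .
\end{equation*}
By \eqref{bootstrap}, $|\psi_z|\leq C\e$. The first integral is then at most $C\Lambda\e^2\cG^2\leq C\e\cG^2$.
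\end{proof}

\subsection{The stability estimate}

\begin{prop}\label{stab}
There exist $\e_1>0$ and $C_*\geq1$ with the following property. Let $(n,\e)\in\AG$ with $\e\leq\e_1$. If \eqref{bootstrap} holds on an interval $[0,t_1]\subset[0,T/\e^3]$, then
\begin{equation*}
\|V(t)\|_3\leq C_*\big(\|V(0)\|_3+\e^{7/2}\big)\qquad\text{for }0\leq t\leq t_1 .
\end{equation*}
\end{prop}

\begin{proof}
By Young's inequality and \eqref{bootstrap}, the quantity \eqref{J} satisfies
\begin{equation*}
\mathcal J\leq C\e\cG^2+\CL\big(\e^3\|V\|_3^2+\e^{10}\big).
\end{equation*}
We add Propositions \ref{low} and \ref{high}, and we use \eqref{coer3}. This gives
\begin{equation*}
\frac d{dt}\cE(V)+\Big(\frac\Lambda{C}-C\Big)\e\cG^2\leq\CL\big(\e^3\|V\|_3^2+\e^{10}\big).
\end{equation*}
Since $C$ does not depend on $\Lambda$, we can fix $\Lambda\geq C^2$, and then $\e_1$ small enough in terms of $\Lambda$. By \eqref{equiv}, we are left with $\frac d{dt}\cE\leq\CL(\e^3\cE+\e^{10})$. Gronwall's lemma yields $\cE(V(t))\leq\CL\big(\cE(V(0))+\e^7\big)$ for $\e^3t\leq T$, and \eqref{equiv} gives the result.
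\end{proof}

\section{Full justification of the Gardner equation}\label{justification}

\subsection{The main result}

\noindent The initial value of the approximate solution \eqref{app} is an explicit differential polynomial in $A^0$. Both of its components have the form
\begin{equation*}
\e A^0(\e x)\varphi(z)+\e^2A^0(\e x)^2\varphi_1(z)+\cO(\e^3).
\end{equation*}

\begin{thm}\label{main}
Let $A^0\in\mathcal S(\R)$ and $T>0$, and let $n_*$, $M$, $(M_k)_k$ be given. There exist $\e_0,\kappa,C>0$ such that the following holds for all $(n,\e)\in\AG$ with $\e\leq\e_0$. Let $(\psi^0,\eta^0)\in\cX$ satisfy
\begin{equation*}
d:=\big\|(\psi^0,\eta^0)-(\psi_\app,\eta_\app)_{|t=0}\big\|_{H^4\times H^3}\leq\kappa\e^3 .
\end{equation*}

\noindent(i) The Euler--Boussinesq system \eqref{system} has a unique solution $(\psi,\eta)\in\mathcal C([0,T/\e^3];\cX)$ with initial data $(\psi^0,\eta^0)$.

\medskip

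\noindent(ii) For $0\leq t\leq T/\e^3$,
\begin{equation*}
\big\|(\psi,\eta)(t)-(\psi_\app,\eta_\app)(t)\big\|_{H^4\times H^3}\leq C\big(d+\e^{7/2}\big).
\end{equation*}

\noindent(iii) Let $A$ be the solution of the Gardner equation \eqref{gardner}, with coefficients \eqref{coef} and initial data $A^0$. In the frame of \eqref{euler}, define
\begin{equation*}
\eta_{\mathrm{Gar}}(t,x,z)=\e A\big(\e^3t,\e(x-t)\big)\varphi(z),\qquad\mathbf U_{\mathrm{Gar}}=(\partial_z\eta_{\mathrm{Gar}},-\partial_x\eta_{\mathrm{Gar}}).
\end{equation*}
Then the corresponding solution $\big(\mathbf U,\,b=B(z-\eta)\big)$ of \eqref{euler} satisfies
\begin{equation*}
\sup_{0\leq t\leq T/\e^3}\Big(\|\eta-\eta_{\mathrm{Gar}}\|_{W^{1,\infty}(\Omega)}+\|\mathbf U-\mathbf U_{\mathrm{Gar}}\|_{W^{1,\infty}(\Omega)}\Big)\leq C\e^2 .
\end{equation*}
\end{thm}

\begin{proof}
We take $\kappa=1/(4C_*)$, and $\e_0\leq\e_1$ such that $C_*\sqrt{\e_0}\leq1/4$. Consider the maximal solution given by Proposition \ref{local}. Assumption \eqref{bootstrap} holds strictly at $t=0$. As long as it holds and $t\leq T/\e^3$, Proposition \ref{stab} gives
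\begin{equation*}
\|V(t)\|_3\leq C_*\big(d+\e^{7/2}\big)\leq\tfrac12\e^3 .
\end{equation*}
By continuity, \eqref{bootstrap} persists on $[0,T^*)\cap[0,T/\e^3]$. The norm of the solution is bounded there, so $T^*>T/\e^3$. This proves (i) and (ii).

By Sobolev's embedding, $(p,q)$ is bounded by $C\e^3$ in $W^{2,\infty}\times W^{1,\infty}$. Point (iii) then follows from \eqref{leading} and $a-A=\cO(\e)$.
\end{proof}

\noindent The wave has amplitude $\e$, so the relative error is $\cO(\e)$ during the whole time on which the Gardner dynamics takes place. No smallness is required of $A^0$ or $T$, and the sign of $\gamma$ is arbitrary. The perturbation allowed in the initial data need be neither long nor localized, and it may involve all the vertical modes.

\begin{remark}
The rate in (iii) is optimal. By (ii) and \eqref{ansatz}, the function $\eta-\langle n\eta\rangle\varphi$ equals $\e^2A^2\varphi_1$ up to an error bounded by $C\e^3$, whereas the same projection of $\eta_{\mathrm{Gar}}$ is zero. Moreover, by \eqref{phi1}, $\varphi_1$ vanishes identically only if $n$ is constant on $[0,1]$.
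\end{remark}

\begin{remark}
The theorem concerns well prepared waves of the first mode, under the Boussinesq approximation. Data that omit the correctors would emit slower waves, which our weight does not handle. Without the Boussinesq approximation, the vorticity does not remain zero on the walls. We do not treat these two situations.
\end{remark}

\subsection{Symmetric stratifications, the modified KdV equation and breathers}

\noindent If $n(z)=n(1-z)$, then $\varphi$ is symmetric and $\int_0^1n'\varphi^3=0$. Hence $(n,\e)\in\AG$ for every $\e\in(0,1]$, and Theorem \ref{main} justifies the modified KdV equation
\begin{equation}\label{mkdv}
\partial_\tau A+\gamma A^2\partial_XA+\beta\,\partial_X^3A=0
\end{equation}
for a fixed stratification. Both signs of $\gamma$ occur. Take $n=\lambda(1+r\cos2\pi z)$ with $r$ small, where $\lambda=\pi^2+O(r)$ is fixed by \eqref{mode}. Then $\varphi=\frac{\sqrt2}\pi\sin\pi z+O(r)$ and $\varphi_1=O(r)$. Since $\int_0^1\cos2\pi z\,\sin^4\pi z\,dz=-\frac14$, formula \eqref{coef} gives
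\begin{equation*}
\gamma=3r+O(r^2).
\end{equation*}
Adding a term $s\cos\pi z$ to $1+r\cos 2\pi z$, with $s=O(\e)$, produces any prescribed value of $\alpha$.

\medskip

\noindent When $\gamma>0$, Equation \eqref{mkdv} has breathers \cite{Wadati}. These are solutions in the Schwartz class which are periodic in time up to a translation, but which are not traveling waves. Applying Theorem \ref{main} to one of them, we obtain the following result.

\begin{cor}
Let $n$ be a smooth, positive and symmetric stratification, normalized by \eqref{mode}, with $\gamma>0$. Let $A$ be a breather of \eqref{mkdv} with period $\tau_0$, and let $J\geq1$ be an integer. For every small enough $\e$, there is a nonempty open set of initial data in $\cX$ for which the solution of \eqref{euler} exists on $[0,J\tau_0/\e^3]$ and satisfies, on this interval,
\begin{equation*}
\big|\eta(t,x,z)-\e A\big(\e^3t,\e(x-t)\big)\varphi(z)\big|\leq C\e^2,
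\end{equation*}
where $C$ does not depend on $\e$.
\end{cor}

\noindent This proves, in the limit of small amplitude, the existence of long-lived internal breathers of the kind computed in \cite{Lamb}. In the same way, Theorem \ref{main} shows that flat-topped solitons and collisions of Gardner solitons are followed by solutions of \eqref{euler}.

\end{document}
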